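\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\sP{\mathsf{P}}
\def\sE{\mathsf{E}}
\def\R{\mathrm{R}}
\def\G{\mathrm{G}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\K{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\one{\mathbf{1}}
\def\ve{\varepsilon}

\title[Gaussian Universality of Detection Thresholds]{Gaussian Universality of Sharp Detection Thresholds under Ferromagnetic Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the detection of a weak nonnegative external field in a ferromagnetic Ising model. For an arbitrary class of alternatives, we show that the minimax risk agrees with that of a Gaussian model, up to a factor $1+o(1)$ in the signal strength. This holds on expanders of arbitrarily slowly diverging degree at every non-critical temperature, on all graphs with bounded interaction and susceptibility, and in the plus phase on lattices. For critical mean-field models we obtain a corresponding reduction to white noise and the total magnetization. The results remove the low complexity, disjointness and density assumptions from the sharp thresholds of Bhattacharya, Mukherjee and Ray.
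\end{abstract}

\maketitle

\section{Introduction}

Consider a spin vector $X\in\{\pm1\}^n$ with law
\begin{equation}\label{eq:model}
\P_z(X=x)\propto\exp\Big(\frac12x^\top Jx+z^\top x\Big),\qquad J=\beta Q,
\end{equation}
where $\beta\ge0$, the matrix $Q$ is symmetric with nonnegative entries and zero diagonal, and $z\in\mathbb R^n$ is the external field. Given a class $\C_s$ of subsets of $[n]$ of size $s$, let $\Xi(\C_s,A)$ consist of the fields that are supported on some $S\in\C_s$ and are at least $A$ there. The detection problem is
\begin{equation}\label{eq:hyp}
H_0:z=0\qquad\text{vs}\qquad H_1:z\in\Xi(\C_s,A).
\end{equation}

The Gaussian version of this problem has been studied for many classes, including clusters in a lattice \cite{ACD}, combinatorial families \cite{ABDL} and submatrices \cite{BI}. For Ising models, unstructured signals were treated in \cite{MMY}. Deb, Mukherjee, Mukherjee and Yuan \cite{DMMY} found the order of the threshold for structured signals, and Bhattacharya, Mukherjee and Ray \cite{BMR} found the sharp constant. On the complete graph and on dense random graphs their threshold is $\cosh(\beta m)\sqrt{2\log N/s}$, where $m$ is the spontaneous magnetization and $N$ is the effective number of candidate sets. Their upper bound uses a covering of $\C_s$ and their lower bound uses a subfamily of disjoint sets. The two match only when these have the same logarithmic size, which is assumed to be of order $\log n$. Classes whose complexity comes from overlapping sets are therefore not covered.

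No single formula in $N$ and $s$ describes all classes, even in white noise. We ask instead whether the Ising threshold of \emph{every} class is determined by a Gaussian threshold. For independent observations, statements of this kind are known as channel universality. See \cite{LKZ,KXZ} for low-rank estimation, \cite{Kun} for low-degree tests, and the extension to exponential families in \cite{BI}.

We use a slightly more general framework than \eqref{eq:hyp}. For a known background field $h$, a set $\Xi\subset[0,\infty)^n$ and a weight $q\in(0,1]$, put
\[
\R^h_q(\Xi)=\inf_T\Big\{q\,\E_hT+\sup_{\mu\in\Xi}\E_{h+\mu}(1-T)\Big\},\qquad \R=\R^0_1,
\]
where $T$ ranges over randomized tests. By monotonicity, $\Xi(\C_s,A)$ has the same risk as the finite set $\{A\one_S:S\in\C_s\}$ (Section \ref{sec:prep}), and we identify the two. Let $\G^\Gamma_q(\Xi)$ be the analogous risk for testing $\mu=0$ against $\mu\in\Xi$ from $Y\sim N(\Gamma\mu,\Gamma)$. The choice $\Gamma=I$ is white noise.

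Throughout, $\Xi_n$ is an \emph{arbitrary} nonempty finite subset of $[0,\ve_n]^n$, where $\ve_n\to0$. For two risk functionals we write $\R(\Xi_n)\simeq\G(\Xi_n)$ if, for every fixed $\delta\in(0,1)$,
\begin{equation}\label{eq:equiv}
\G((1+\delta)\Xi_n)-o(1)\le\R(\Xi_n)\le\G((1-\delta)\Xi_n)+o(1).
\end{equation}
This relation transfers sharp thresholds together with their constants. We prove it in the following settings.
\begin{enumerate}
\item[(i)] On approximately regular expanders of diverging degree it holds for every $\beta\ne1$, with an explicit $\Gamma$. At $\beta=1$, under further assumptions, the comparison model is white noise together with the total magnetization (Theorem \ref{thm:mf} and Corollary \ref{cor:mf}).
\item[(ii)] It holds on every graph with bounded interaction and susceptibility, with an error that does not depend on the dimension (Theorem \ref{thm:high}).
\item[(iii)] It holds in any phase that satisfies a moment condition on disagreement clusters (Theorem \ref{thm:cluster}). This includes lattices at all non-critical temperatures, with plus boundary condition at low temperature (Theorem \ref{thm:lattice}).
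\end{enumerate}

Section \ref{sec:mf} contains the mean-field results and Section \ref{sec:gen} those for general graphs and lattices. Section \ref{sec:disc} describes what is not covered. All proofs are in Section \ref{sec:proofs}.

\subsection{Notation}
We write $\one_S$ for the indicator vector of $S$, and $\one=\one_{[n]}$, $\Pi=\one\one^\top/n$, $\bar x=\one^\top x/n$. The norm $\|\cdot\|$ is the Euclidean or the spectral norm. The symbols $\le$ and $|\cdot|$, and scalar functions, act entrywise on vectors and matrices. The symbol $\preceq$ is the semidefinite order for matrices and stochastic domination for laws. Constants $c,C>0$ may change from line to line and do not depend on $n$ or $\Xi_n$.

\section{Mean-Field Type Interactions}\label{sec:mf}

In this section $\beta$ is fixed and we assume that
\begin{equation}\label{eq:exp}
\lambda_n:=\|Q-\Pi\|+n^{-1/2}\to0,\qquad \rho_n:=\|Q\one-\one\|_\infty\to0 .
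\end{equation}
The complete graph satisfies \eqref{eq:exp}. So do, with high probability, random $d$-regular graphs with $d\to\infty$ and Erd\H{o}s--R\'enyi graphs with $d=np\gg\log n$, where $Q$ is the adjacency matrix divided by $d$. In both cases $\lambda_n=O(d^{-1/2})$ by \cite{CGJ,TY,FO}, and $\rho_n$ is $0$ or $O(\sqrt{\log n/d})$ respectively.

Let $m$ be the largest root of $m=\tanh(\beta m)$. For $\beta\ne1$ put
\[
\alpha=\beta(1-m^2)<1,\qquad \Gamma_\beta=(1-m^2)\Big(I+\frac{\alpha}{1-\alpha}\Pi\Big).
\]

\begin{theorem}\label{thm:mf}
Assume \eqref{eq:exp}.
\begin{enumerate}
\item[(a)] If $\beta<1$, then $\R(\Xi_n)\simeq\G_1^{\Gamma_\beta}(\Xi_n)$.
\item[(b)] If $\beta>1$ and $\min_{\mu\in\Xi_n}\|\mu\|_1\to\infty$, then $\R(\Xi_n)\simeq\G_{1/2}^{\Gamma_\beta}(\Xi_n)$.
\item[(c)] If $\beta=1$, $\rho_n=0$ and $\max_{\mu\in\Xi_n}\|\mu\|_1=o(n^{1/4})$, then $\R(\Xi_n)\simeq\G^I_1(\Xi_n)$.
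\item[(d)] If $\beta=1$ and
\begin{equation}\label{eq:crit}
\big(\ve_n+\rho_n+\lambda_n\sqrt{\log n}\big)^{2/3}\,\frac{\log n}{\log(1/\lambda_n)}\to0,
\end{equation}
then $\R(\Xi_n)\simeq\mathrm H(\Xi_n)$. Here $\mathrm H$ is the minimax risk, with $q=1$, when one observes $Y\sim N(\mu,I)$ and, independently, the average $\bar X$ of a sample from $\P_{\bar\mu\one}$.
\end{enumerate}
\end{theorem}

For the random graphs above, \eqref{eq:crit} is automatic when $d\ge n^c$ for some $c>0$. It also holds when $d\ge\log^4n$ and $\ve_n\le(\log n)^{-3/2}$.

Say that $\C_s$ has \emph{white noise threshold} $A^*=A^*_n$ if $\G_1^I(\Xi(\C_s,tA^*))$ tends to $1$ for each fixed $0<t<1$, and to $0$ for each fixed $t>1$.

\begin{corollary}\label{cor:mf}
Assume \eqref{eq:exp}, and let $\C_s$ be any class with white noise threshold $A^*\to0$. Let $A=t\cosh(\beta m)A^*$ with $t>0$ fixed.
\begin{enumerate}
\item[(a)] Suppose that $\beta\neq1$, or that $\beta=1$, $\rho_n=0$ and $sA^*=o(n^{1/4})$. Then
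\[
\lim_{n\to\infty}\R(\Xi(\C_s,A))=\begin{cases}0,&t>1,\\ 1,&t<1,\ \beta\le1,\\ 1/2,&t<1,\ \beta>1.\end{cases}
\]
\item[(b)] Suppose that $\beta=1$, that \eqref{eq:crit} holds with $\ve_n=A$, that $n^{1/4}\bar X$ converges in law to $U$ under $\P_0$, and that $sA/n^{1/4}\to u\in[0,\infty)$. Then the risk tends to $0$ if $t>1$, and to $\E\min\{1,e^{uU}/\E e^{uU}\}$ if $t<1$.
\end{enumerate}
\end{corollary}

We compare this with \cite[Theorems 1 and 3]{BMR}. The classes for which those bounds match have $A^*=\sqrt{2\log N/s}$, and there $sA^*=o(n^{1/4})$ is the restriction $s\ll\sqrt n/\log n$ imposed at $\beta=1$. So we recover those thresholds, now on all regular expanders of diverging degree. For comparison, the lower bounds of \cite{DMMY} on random graphs, which are sharp in order only, require $d\ge n^\theta$ with $\theta>1/2$, and with $\theta>2/3$ at low temperature. For $\beta>1$ the risk below the threshold was shown in \cite{BMR} to stay away from zero, and part (a) identifies its limit. Part (b) describes the range in which the total magnetization starts to carry information. On the complete graph and on dense random graphs, $U$ has density proportional to $e^{-x^4/12}$ \cite{EN,DM}.

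As an example with many overlaps, arrange $n=p^2$ sites in an array and let $\C_s$ consist of all $k\times k$ submatrices, with $k=\lfloor p^\theta\rfloor$ and $0<\theta<2/3$. By \cite{BI}, $A^*=2\sqrt{\log(p/k)/k}$. Hence for $\beta\ne1$ the sharp Ising threshold is
\[
2\cosh(\beta m)\sqrt{\log(p/k)/k}.
\]
A disjoint subfamily gives a lower bound that is too small by a factor $\sqrt k$.

Neither of our standing assumptions on the signals can be dropped, even at $\beta=0$. With $N$ disjoint sets of size $\lfloor\frac12\log_2N\rfloor$, no value of $A$ allows detection from spins, while a constant suffices in white noise. So the entries must be small. For $\Xi=\{\pm A\}^n$, the uniform mixture of the spin alternatives equals the null, while $\|Y\|^2$ detects the signal when $A\gg n^{-1/4}$. So the sign restriction matters as well.

\section{General Graphs and Short Range Interactions on Lattices}\label{sec:gen}

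At high temperature no assumption on the geometry of the graph is needed.

\begin{theorem}\label{thm:high}
Let $\Sigma=\Cov_0(X)$, and suppose that the row sums of $J$ and of $\Sigma$ are at most $B$. There is $C=C(B)$ such that for every finite $\Xi\subset[0,\ve]^n$, if $\delta:=C\ve^{1/3}<1$, then
\[
\G^\Sigma_q((1+\delta)\Xi)-\delta\le\R^0_q(\Xi)\le\G^\Sigma_q((1-\delta)\Xi)+\delta .
\]
\end{theorem}

At low temperature we use the two-replica clusters of Chayes, Machta and Redner \cite{CMR}. Given configurations $X$ and $X'$, declare each pair $\{k,l\}$ open with probability $1-e^{-4J_{kl}}$, independently of everything else. Let $\D=\{k:X_k=1,\ X_k'=-1\}$. Let $\D_i$ be the set of vertices joined to $i$ by an open path within $\D$, so that $\D_i$ is empty if $i\notin\D$. We say that \emph{condition} $(\mathrm D_B)$ holds if the row sums of $J$ are at most $B$, $0\le h\le B\one$, and
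\[
\max_i\sE|\D_i|^3\le B\quad\text{when $X\sim\P_{h+\one/B}$ and $X'\sim\P_h$ are independent.}
\]

\begin{theorem}\label{thm:cluster}
Suppose that $(\mathrm D_B)$ holds for a fixed $B\ge1$ and all large $n$, and let $\Sigma=\Cov_h(X)$. Then $\R^h_q(\Xi_n)\simeq\G^\Gamma_q(\Xi_n)$ for $\Gamma=\Sigma$. The same holds for any $\Gamma\succeq0$ with $|a^\top(\Gamma-\Sigma)a|\le o(1)\|a\|^2$ uniformly over $a\in\conv\Xi_n$.
\end{theorem}

Now let $Q$ be the nearest-neighbor adjacency matrix of a cube $\Lambda\subset\mathbb Z^d$ with $n$ sites. The free boundary condition corresponds to $h=0$. For the plus boundary condition, $h_i$ is $\beta$ times the number of neighbors of $i$ outside $\Lambda$. Let $\chi=\sum_j\Cov(X_0,X_j)$ be the susceptibility of the corresponding infinite volume state. Call $S\subset\Lambda$ \emph{$\ell$-thick} if its intersection with each axis-parallel line is a union of intervals of at least $\ell$ sites.

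\begin{theorem}\label{thm:lattice}
Take the free or plus boundary condition if $\beta<\beta_c(d)$, and the plus boundary condition if $\beta>\beta_c(d)$.
\begin{enumerate}
\item[(a)] With $\Sigma=\Cov_h(X)$, we have $\R^h_q(\Xi_n)\simeq\G^\Sigma_q(\Xi_n)$.
\item[(b)] If each element of $\Xi_n$ is a multiple of the indicator of an $\ell_n$-thick set, and $\ell_n\to\infty$, then $\R^h_q(\Xi_n)\simeq\G^{\chi I}_q(\Xi_n)$. In particular, a class of such sets with white noise threshold $A^*\to0$ has sharp threshold $A^*/\sqrt\chi$.
\end{enumerate}
\end{theorem}

For subcubes of volume $s$ this gives the threshold $\sqrt{2\log(n/s)/(\chi s)}$ whenever $\log n\ll s\ll n$. The upper bound in \cite[Theorem 6]{BMR} assumes $s\gg(\log n)^d$. (In the October 2021 version that theorem displays the constant $\sqrt{2\chi}$, while its proof works with $\sqrt{2/\chi}$, which is the value obtained here.) In part (b) the shapes, sizes and amplitudes may vary within $\Xi_n$. Thus, for such sets, the thick cluster and multiscale problems raised in \cite{BMR} reduce to their white noise versions.

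\section{Discussions}\label{sec:disc}

Our results concern the minimax risk when $\beta$ and $Q$ are known. The tests are likelihood ratio tests against a least favorable prior and need not be efficiently computable. We do not extend the adaptation to unknown $\beta$ in \cite{BMR} to arbitrary classes. At the mean-field critical point, parts (c) and (d) of Theorem \ref{thm:mf} do not cover every sequence allowed by \eqref{eq:exp}; for example, signals of large total mass on graphs of very slowly growing degree are left out. On lattices we treat neither $\beta=\beta_c$ nor the free boundary condition at low temperature.

\section{Proofs of Main Results}\label{sec:proofs}

The proofs move the signal continuously from the Ising observation to a Gaussian one and follow a smoothed Bayes risk. The derivative is computed by an approximate integration by parts for the Ising measure. Because the signals are nonnegative, the error is small \emph{relative} to the main term, and a factor $1\pm\delta$ in the signal absorbs it. This is why the size of $\Xi_n$ never appears.

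The proof of Theorem \ref{thm:mf} uses Theorem \ref{thm:cluster}, which is proved independently in Section \ref{sec:pfgen}. Standard inequalities are stated in Section \ref{sec:lemmas}.

\subsection{Technical Preparations}\label{sec:prep}

For a prior $\nu$ on a finite set $\Xi$, let $L$ be the likelihood ratio of the $\nu$-mixture to the null. By the minimax theorem, each of our risks equals $\max_\nu\E_{\rm null}\min(q,L)$. In the Ising model $L$ is increasing in $x$. The minimax theorem applied to increasing tests therefore gives an increasing minimax test. By FKG its power increases with the field, which justifies the identification made in the introduction.

Fix $K\ge1$ and put
\[
\phi(t)=\frac12+\frac1\pi\arctan(Kt),\qquad f(L)=\int_0^L\big(1-\phi(\log(u/q))\big)\,du .
\]
We have $|\phi(t)-\one\{t>0\}|\le\min\{1/2,1/(\pi K|t|)\}$. Splitting the integral at $|\log(u/q)|=K^{-1/2}$ and using $\E_{\rm null}L=1$ gives
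\begin{equation}\label{eq:smooth}
|\E_{\rm null}f(L)-\E_{\rm null}\min(q,L)|\le2K^{-1/2}.
\end{equation}

Call $F:\mathbb R^n\to[0,1]$ \emph{admissible} if $F=\phi(V)$, where $V(x)=\log\sum_rw_re^{u_r^\top x}$ is a finite sum with $w_r>0$ and $u_r\in[0,\ve]^n$. We assume $\tau:=2K\ve\le1$. Given such an $F$ and a field $z$, write
\[
g_j=\partial_jF,\qquad g_U=\sum_{j\in U}g_j,\qquad b_j=\E_zg_j(X),\qquad v_j=\Cov_z(X_j,F(X)).
\]
Let $\Delta_jF$ be half the difference between the values of $F$ at $x_j=1$ and at $x_j=-1$. Let $\P_z^j=g_j\P_z/b_j$. Indices with $g_j\equiv0$ contribute nothing below and are ignored.

\begin{lemma}\label{lem:adm}
Let $F$ be admissible. Then $g_j\ge0$ and $|\partial_kg_j|\le\tau g_j$. Consequently $v\ge0$,
\begin{equation}\label{eq:sandwich}
e^{-2\tau}g_j\le\Delta_jF\le e^{2\tau}g_j\ \text{ on }\{\pm1\}^n,\qquad \P_{z-\tau\one}\preceq\P^j_z\preceq\P_{z+\tau\one}.
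\end{equation}
Moreover, for $U\subset[n]$ and $x^U=x-2\one_U$,
\begin{align}
|F(x)-F(x^U)-2g_U(x)|&\le6\tau|U|^2g_U(x),\label{eq:flip1}\\
g_j(x^U)-g_j(x)&\le70\tau|U|^2\big(g_j(x)+g_U(x)\big).\label{eq:flip2}
\end{align}
\end{lemma}

\begin{proof}
We have $g_j=\phi'(V)\partial_jV$, where $0\le\partial_jV\le\ve$, $|\partial_k\partial_jV|\le\ve\,\partial_jV$ and $|\phi''|\le K\phi'$. This proves the first claim. The stochastic ordering follows from FKG, since $g_je^{-\tau\one^\top x}$ is decreasing and $g_je^{\tau\one^\top x}$ is increasing.

Next, $\phi'(u+w)\le(1+K|w|)^2\phi'(u)$. By convexity of $V$, the sum $\sum_{j\in U}\partial_jV(x-t\one_U)$ is nonincreasing in $t$. Hence
\begin{equation}\label{eq:poly}
e^{-2\tau|U|}g_U(x)\le g_U(x-t\one_U)\le(1+\tau|U|)^2g_U(x),\qquad0\le t\le2 .
\end{equation}
Integrating in $t$ gives \eqref{eq:flip1}. If $\tau|U|\le1$, then \eqref{eq:flip2} follows from $g_j(x^U)\le e^{2\tau|U|}g_j(x)$. Otherwise, \eqref{eq:poly} for $U'=U\cup\{j\}$ gives $g_j(x^U)\le e^2g_{U'}(x^{U'})\le9e^2\tau^2|U|^2g_{U'}(x)$.
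\end{proof}

The heavy tails of $\phi'$ make these bounds polynomial in $|U|$. This is what allows large droplets at low temperature.

We now define the interpolation. Draw $\mu\sim\nu$ and, given $\mu$, draw independently
\[
X\sim\P_z\ \text{ with }z=h+\theta\mu+\zeta\bar\mu\one,\qquad Y\sim N(t\Gamma\mu,t\Gamma).
\]
Write $\sE$ for this joint law, and $L(X,Y)$ for the likelihood ratio of the mixture against $\mu=0$. Put
\[
\Phi(\theta,t,\zeta)=\E_{\rm null}f(L),\qquad V=\log(L/q),\qquad a=\sE[\mu\mid X,Y]\in\conv\Xi .
\]
For fixed $Y$, the function $F=\phi(V)=1-f'(L)$ is admissible, as long as all the vectors $\theta\mu+\zeta\bar\mu\one$ lie in $[0,\ve]^n$. The associated vectors $v$ and $b$ are functions of $(\mu,Y)$. We have
\begin{equation}\label{eq:der}
\Psi_\theta:=-\partial_\theta\Phi=\sE[\mu^\top v],\qquad \Psi_\zeta:=-\partial_\zeta\Phi=\sE[n\bar\mu\bar v],\qquad \Psi_t:=-\partial_t\Phi=\tfrac12\sE[\phi'(V)a^\top\Gamma a].
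\end{equation}
The first two identities hold because the scores in $\theta$ and $\zeta$ are $\mu^\top(X-\E_zX)$ and $\bar\mu\one^\top(X-\E_zX)$. For the third, realize $Y$ under the null as a Brownian motion with covariance $\Gamma$. Then $dL=L\,a^\top dY$, and It\^o's formula applies with $f''(L)=-\phi'(V)/L$. All three quantities are nonnegative. Finally, $\nabla_xF=\phi'(V)(\theta a+\zeta\bar a\one)$, so conditioning on $(X,Y)$ gives, for any deterministic matrix $M$,
\begin{equation}\label{eq:tower}
\sE[\mu^\top Mb]=\sE\big[\phi'(V)\,a^\top M(\theta a+\zeta\bar a\one)\big].
\end{equation}

\begin{lemma}\label{lem:interp}
Let $\Xi\subset[0,\ve]^n$ be finite, $\Gamma\succeq0$ and $\delta\in(0,1)$. Suppose that there are matrices $\Sigma$ and $\cE$ such that, for all admissible $F$ and all $z\in h+[0,\ve]^n$,
\begin{equation}\label{eq:stein}
|v-\Sigma b|\le\cE b .
\end{equation}
Suppose also that $|a^\top(\Sigma-\Gamma)a|+a^\top\cE a\le\delta\,a^\top\Gamma a$ for all $a\in\conv\Xi$. Then
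\[
\G_q^\Gamma((1+\delta)\Xi)-4K^{-1/2}\le\R^h_q(\Xi)\le\G_q^\Gamma((1-\delta)\Xi)+4K^{-1/2}.
\]
\end{lemma}

\begin{proof}
Take $\zeta=0$. Since $\mu\ge0$, \eqref{eq:der}--\eqref{eq:stein} give $|\Psi_\theta-2\theta\Psi_t|\le2\delta\theta\Psi_t$. Along the path $t=c^2(1-\theta^2)$ we have $d\Phi/d\theta=2c^2\theta\Psi_t-\Psi_\theta$. This is nonnegative for $c=1+\delta$ and nonpositive for $c=1-\delta$. The endpoint $\theta=0$ is the Gaussian problem for $c\,\Xi$, and $\theta=1$ is the Ising problem. Apply \eqref{eq:smooth} at both ends and maximize over $\nu$.
\end{proof}

\subsection{Proofs of Results in Section \ref{sec:mf}}

\subsubsection{Proof of Theorem \ref{thm:mf}(a) and (b)}
Let $h$ be as in Lemma \ref{lem:phase} below. That lemma and Theorem \ref{thm:cluster} give $\R^h_q(\Xi_n)\simeq\G_q^{\Gamma_\beta}(\Xi_n)$. For $\beta<1$ we have $h=0$, which proves (a).

For $\beta>1$, Lemma \ref{lem:phase}(iii) shows that the risk of a test $T$ is, uniformly in $T$,
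\[
\tfrac12\E_hT+\tfrac12\E_{-h}T+\max_{\mu\in\Xi_n}\E_{h+\mu}(1-T)+o(1).
\]
Replacing $T$ by $T\one\{\bar X>0\}$ makes the second term $o(1)$ and changes the others by $o(1)$. Hence $\R(\Xi_n)=\R^h_{1/2}(\Xi_n)+o(1)$. \qed

\subsubsection{Proof of Theorem \ref{thm:mf}(c) and (d)}
Fix $K$, and use the interpolation with $h=0$, $\Gamma=I$, $0\le\theta\le1$ and $0\le\zeta\le2$. Thus $\ve=3\ve_n$ and $\tau\to0$. All estimates below are uniform in $\nu$, $F$ and $z\in[0,\ve]^n$. Write $y=QX+z$. Conditioning on the spins other than $X_i$ gives
\begin{equation}\label{eq:local}
v_i=\E_z[\sech^2(y_i)\Delta_iF]+\Cov_z(\tanh y_i,F).
\end{equation}

\emph{An upper bound for both parts.} The function $y-\tanh y$ is increasing, so FKG and \eqref{eq:sandwich} give $v\le e^{2\tau}b+Qv$. Let
\[
k=\lceil3\log n/\log(1/\lambda_n)\rceil,\qquad M=\sum_{l=0}^{k-1}Q^l.
\]
In both parts $k=O(\log n)$ and $k\rho_n\to0$, so the row sums of $Q^l$ are $1+o(1)$ for $l\le k$. Let $\vartheta$ be the top eigenvalue of $Q$, with unit eigenvector $p\ge0$. The other eigenvalues lie in $[-\lambda_n,\lambda_n]$, so $(Q^k)_{ij}=\vartheta^kp_ip_j+O(n^{-3})$. Summing over $j$ shows that $p_i=(1+o(1))n^{-1/2}$ uniformly in $i$. Consequently $(Q^k)_{ij}=(1+o(1))/n$, and
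\[
\|a\|^2\le a^\top Ma\le(1+2\lambda_n)\|a\|^2+2kn\bar a^2\qquad\text{for }a\ge0 .
\]
By \eqref{eq:tower}, $\sE[n\bar\mu\bar b]=(\theta+\zeta)\sE[\phi'(V)n\bar a^2]$ and
\begin{equation}\label{eq:M}
2\theta\Psi_t\le\sE[\mu^\top Mb]\le(1+2\lambda_n)2\theta\Psi_t+2k\,\sE[n\bar\mu\bar b].
\end{equation}
Iterating the bound on $v$ gives $v\le(1+o(1))(Mb+\bar v\one)$. Therefore
\begin{equation}\label{eq:upper}
\Psi_\theta\le(1+o(1))\big(2\theta\Psi_t+\Psi_\zeta+2k\,\sE[n\bar\mu\bar b]\big).
\end{equation}

\emph{Part (d).} Let $\eta=(\ve_n+\rho_n+\lambda_n\sqrt{\log n})^{2/3}$, so that $k\eta\to0$. The rows of $Q$ have Euclidean norm at most $\lambda_n$. Applying Lemma \ref{lem:conc} to each row, with probability $1-O(n^{-9})$ we have
\[
\|y\|_\infty\le(1+\rho_n)\tanh\|y\|_\infty+\ve+C\lambda_n\sqrt{\log n},
\]
and hence $\|y\|_\infty^2\le C\eta$. On this range, $\tanh$ agrees with a function whose slope lies in $[1-C\eta,1]$ on all of $\mathbb R$. So \eqref{eq:local} and FKG give
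\[
v\ge(1-C\eta)(e^{-2\tau}b+Qv)-Cn^{-9}\one .
\]
Averaging the coordinates yields $\bar b\le C\eta\bar v+Cn^{-9}$. Iterating $k$ times yields $v\ge(1-o(1))(Mb+\bar v\one)-n^{-8}\one$. Together with \eqref{eq:M} and \eqref{eq:upper}, these imply
\[
\Psi_\theta=(1+o(1))(2\theta\Psi_t+\Psi_\zeta)+o(1).
\]
Along the path $t=c^2(1-\theta^2)$, $\zeta=c(1-\theta)$, we have $d\Phi/d\theta=2c^2\theta\Psi_t+c\Psi_\zeta-\Psi_\theta$. This is at least $-o(1)$ for $c=1+\delta$ and at most $o(1)$ for $c=1-\delta$. At $\theta=0$ the pair $(\bar X,Y)$ is sufficient, and we obtain the problem that defines $\mathrm H(c\,\Xi_n)$. Conclude as in Lemma \ref{lem:interp}, letting $n\to\infty$ and then $K\to\infty$.

\emph{Part (c).} Take $\zeta=0$. We first show that $\sigma_n^2:=\Var_0(\bar X)=O(n^{-1/2})$, using an argument of Pearce \cite{Pea}. For $u>0$ let $m_u>0$ solve $m_u=\tanh(m_u+u)$, so that $m_u\le Cu^{1/3}$. Since $Q\one=\one$, the density of $\P_{u\one}$ with respect to independent spins of mean $m_u$ is proportional to
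\[
\exp\big(\tfrac12(m_u\one-x)^\top Q(m_u\one-x)\big).
\]
For those independent spins, all moments of $m_u-X_i$ are nonnegative. Expanding the exponential gives $\E_{u\one}X_i\le m_u$. Integrating over $0\le u\le n^{-3/4}$ gives $\E_0\cosh(n^{1/4}\bar X)\le C$, as required.

By GHS and Cauchy--Schwarz, $\Psi_\zeta\le\sigma_n\max\|\mu\|_1=o(1)$. Also $k\,\sE[n\bar\mu\bar b]\le kK\max\|\mu\|_1^2/n=o(1)$. So \eqref{eq:upper} gives $\Psi_\theta\le(1+o(1))2\theta\Psi_t+o(1)$.

For the reverse bound, let $r=\max_i\E_{2\tau\one}|(QX)_i|$. Lemma \ref{lem:conc} and Jensen's inequality give $r\le\tanh(r+2\tau)+C\lambda_n$, so $r\to0$. Applying \eqref{eq:sandwich} to the positive and negative parts of $(QX)_i$ shows that $|y_i|$ has mean at most $2r+\ve$ under $\P^i_z$. The covariance in \eqref{eq:local} is nonnegative, and $\sech^2y\ge1-|y|$. Hence $v\ge(1-o(1))b$ and $\Psi_\theta\ge(1-o(1))2\theta\Psi_t$. Conclude as in Lemma \ref{lem:interp}. \qed

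\subsubsection{Proof of Corollary \ref{cor:mf}}
In white noise, the test based on $\one^\top Y$ is powerless at $A^*/2$, so $sA^*=o(\sqrt n)$. A known set is detectable at $2A^*$, so $s(A^*)^2\to\infty$, and hence $sA^*\to\infty$.

The $\Gamma_\beta$ model is equivalent to independent observations from the models with matrices $(1-m^2)I$ and $\Gamma_\beta-(1-m^2)I$, because their sum is sufficient. The second is a one-dimensional shift of size $O(sA/\sqrt n)=o(1)$ and can be discarded. Part (a) now follows from Theorem \ref{thm:mf}, the identity $1-m^2=\sech^2(\beta m)$, and the inequalities $\frac12\G_1\le\G_{1/2}\le\min\{\frac12,\G_1\}$.

In (b), the case $t>1$ is immediate from $\mathrm H\le\G^I_1$. Let $t<1$. GHS gives $\E_0e^{w\bar X}\le e^{w^2\sigma_n^2/2}$ for all $w$. By the Paley--Zygmund inequality, tightness of $n^{1/4}\bar X$ then forces $\sigma_n=O(n^{-1/4})$. The likelihood ratio of $\bar X$ in Theorem \ref{thm:mf}(d) is $e^{sA\bar X}/\E_0e^{sA\bar X}$ for every $S\in\C_s$. By uniform integrability it converges in law to $e^{uU}/\E e^{uU}$. Below the white noise threshold there are priors for which the likelihood ratio of $Y$ tends to $1$ in $L^1$. Thus $\mathrm H$ has the stated limit. The same holds with $A$ multiplied by $1\pm\delta$ for small $\delta$, and the limit is continuous in $u$. Let $\delta\to0$ in \eqref{eq:equiv}. \qed

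\subsection{A Technical Lemma for Section \ref{sec:mf}}

\begin{lemma}\label{lem:phase}
Assume \eqref{eq:exp}. Let $h=0$ if $\beta<1$, and $h=n^{-2/3}\one$ if $\beta>1$.
\begin{enumerate}
\item[(i)] Condition $(\mathrm D_B)$ holds for some $B$ and all large $n$.
\item[(ii)] $\|\Cov_h(X)-\Gamma_\beta\|\to0$.
\item[(iii)] Let $\beta>1$. Then $\P_{h+\mu}(\bar X>0)\to1$ uniformly in $\mu\ge0$. In total variation, $\P_0-\frac12(\P_h+\P_{-h})\to0$. Also $\P_\mu-\P_{h+\mu}\to0$ along any sequence with $\mu\ge0$, $\|\mu\|_\infty\to0$ and $\|\mu\|_1\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $\beta=0$ is trivial. Otherwise fix $\alpha'\in(\alpha,1)$ and choose constants in the following order. First take $\gamma>0$, as small as we wish, such that $\alpha e^{6\gamma}<\alpha'$ and $\beta\sech^2y\le\alpha'$ for $|y-\beta m|\le\gamma$. If $\beta>1$, require also $\gamma<m/4$. Next take $\eta\in(0,\gamma)$ with $\alpha+2\beta\eta<\alpha'$ and $18\beta\eta^2\le\gamma^2$. Finally take a sufficiently small $\ve_0<\min\{\eta,(1-\alpha')\gamma\}$. We consider fields with $\|z\|_\infty\le\ve_0$.

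We use a Gaussian auxiliary field and its log-concavity, as in \cite{BB}, but restricted to one phase. Let $\hat J=\beta(Q+2\lambda_nI)$, so that $0\prec\hat J\preceq\beta(\Pi+3\lambda_nI)$. Let $\xi=\hat JX+\hat J^{1/2}Z$, with $Z$ an independent standard Gaussian vector. Given $\xi$, the spins are independent with means $\tanh(\xi_i+z_i)$. The density of $\xi$ is proportional to
\[
\exp\Big(-\tfrac12\xi^\top\hat J^{-1}\xi+\sum_i\log\cosh(\xi_i+z_i)\Big).
\]
Let $\K=\{\xi:\|\xi-\beta m\one\|\le\eta\sqrt n\}$. A superscript $\K$ denotes conditioning on $\xi\in\K$.

\emph{Step 1: localization.} The density of $\P_z$ with respect to the zero field Curie--Weiss law is at most $e^{(\beta\lambda_n+2\ve_0)n}$. Under that law, the event $||\bar X|-m|>\eta/(2\beta)$ has exponentially small probability. The same therefore holds under $\P_z$ if $\ve_0$ is small. Also $\|\xi-\beta\bar X\one\|\le3\beta\lambda_n\sqrt n+\|\hat J^{1/2}Z\|$ and $\operatorname{tr}\hat J=o(n)$. Gaussian concentration gives
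\begin{equation}\label{eq:loc}
\P_z(\xi\notin\K\cup-\K)\le e^{-cn}.
\end{equation}
If $\beta>1$, a global spin flip and FKG give $\P_{h+\mu}(\bar X\le-m/2)\le e^{-mn^{1/3}}$ for all $\mu\ge0$. In particular $\P_h(\bar X>0)\to1$, and FKG gives the first claim of (iii). For either range of $\beta$,
\begin{equation}\label{eq:loc2}
\P_z(\xi\notin\K)\le e^{-cn^{1/3}}\qquad\text{if }z\ge h .
\end{equation}
For such $z$, conditioning on $\K$ has a negligible effect on the means and variances below.

\emph{Step 2: convexity.} Let $\Theta=\operatorname{diag}\sech^2(\xi+z)$. On $\K$ we have $\sum_i(\Theta_{ii}-(1-m^2))^2\le4\eta^2n$. Hence
\[
\|\Theta^{1/2}\hat J\Theta^{1/2}\|\le\alpha+2\beta\eta+3\beta\lambda_n\le\alpha'.
\]
So the negative log density has Hessian $\hat J^{-1}-\Theta\succeq(1-\alpha')\hat J^{-1}$ on the convex set $\K$. Lemma \ref{lem:BL} gives
\begin{equation}\label{eq:BL}
\Var_z^\K H\le C\,\E^\K_z[\nabla H^\top\hat J\nabla H],\qquad\log\E^\K_ze^H\le\E_z^\K H+C\sup\nabla H^\top\hat J\nabla H
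\end{equation}
for smooth $H=H(\xi)$. In particular $\Var^\K_z(\xi_i)\le C\lambda_n$, and $\|\Cov^\K_z(X)\|\le C$.

\emph{Step 3: individual sites.} Let $z$ be a constant vector with $h\le z\le\ve_0\one$, and put $w=\E_z\xi+z$. Since $\E_z\xi=\hat J\,\E_z\tanh(\xi+z)$, Step 2 gives, uniformly in the coordinates,
\[
w-\beta m\one=\beta Q(\tanh w-m\one)+z+o(1).
\]
Let $u_i=(|w_i-\beta m|-\gamma)_+$. Then $\beta|\tanh w_i-m|\le\alpha'\gamma+\beta u_i$, and hence $u\le\beta Qu$ for large $n$. As $\|w-\beta m\one\|\le3\eta\sqrt n$, at most $9\eta^2n/\gamma^2$ coordinates of $u$ are nonzero. Thus
\[
\|u\|^2\le\beta u^\top Qu\le\beta(9\eta^2/\gamma^2+\lambda_n)\|u\|^2,
\]
which forces $u=0$. We conclude that
\begin{equation}\label{eq:site}
\max_i\E_z|\xi_i+z_i-\beta m|\le\gamma+o(1).
\end{equation}

\emph{Step 4: proof of (i).} For $z$ as in Step 3 and $|U|\le n^{1/4}$, apply \eqref{eq:BL} to
\[
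H=\sum_{i\in U}\log\frac{1\pm\tanh(\xi_i+z_i)}2 .
\]
Each summand is $2$-Lipschitz, so $\nabla H^\top\hat J\nabla H=o(|U|)$. With \eqref{eq:loc2} and \eqref{eq:site} this gives, for either choice of sign,
\[
\P_z(X_i=\pm1\text{ for all }i\in U)\le2\Big(e^{3\gamma}\frac{1\pm m}2\Big)^{|U|}.
\]
Take $B\ge2/\ve_0$, and let $X,X'$ be as in $(\mathrm D_B)$. A given tree with at most $n^{1/4}$ vertices is open and contained in $\D$ with probability at most $C\prod_{kl}(\alpha e^{6\gamma}Q_{kl})$, where the product runs over its edges. The matrix $\alpha e^{6\gamma}Q$ has row sums at most $\alpha'$.

Put $r=\lfloor n^{1/4}/4\rfloor$. The probability of an open self-avoiding path of length $r$ from $i$ within $\D$ is at most $C(\alpha')^r$. If there is none, any three vertices of $\D_i$ are joined to $i$ by an open tree in $\D$, obtained by successively attaching three paths of lengths less than $r$. Therefore
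\[
\sE|\D_i|^3\le Cn^3(\alpha')^r+C\sum_{l_1,l_2,l_3\ge0}(l_1+1)(l_1+l_2+1)(\alpha')^{l_1+l_2+l_3}\le C .
\]
The constant does not depend on $B$, so (i) holds for large $B$.

\emph{Step 5: proof of (ii).} Take $z=h$ and $\Sigma=\Cov_h(X)$, so that $\|\Sigma\|\le C$. We have
\[
\Sigma=\E_h\Theta+\Cov_h(\tanh(\xi+h)),\qquad\Cov_h(\xi)=\hat J\Sigma\hat J+\hat J .
\]
For a unit vector $u$, \eqref{eq:BL} bounds the variance of $u^\top(\tanh(\xi+h)-(1-m^2)\xi)$ by $C\eta^2+o(1)$. Here $C$ does not depend on $\gamma$ or $\eta$, which can be taken arbitrarily small. Together with \eqref{eq:site}, this gives, in spectral norm,
\[
\Sigma=(1-m^2)I+\big(\alpha^2\chi_n+\alpha(1-m^2)\big)\Pi+o(1),\qquad\chi_n=\one^\top\Sigma\one/n .
\]
Testing against $\one$ yields $\chi_n\to(1-m^2)/(1-\alpha)$, and (ii) follows.

\emph{Step 6: proof of (iii).} The laws $\P^\K_z$ form an exponential family in $z$ with sufficient statistic $X$, whose covariance is bounded by Step 2. By Pinsker's inequality, $\P^\K_\mu$ and $\P^\K_{h+\mu}$ differ by at most $C\|h\|=o(1)$ in total variation. By \eqref{eq:loc2}, $\P^\K_\mu$ is thus within $o(1)$ of $\P_{h+\mu}$. For $\mu=0$, symmetry and \eqref{eq:loc} give the claim about $\P_0$. It also follows from \eqref{eq:site} that $\E^\K_0X_i\ge m/2$ for all $i$. Hence
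\[
\frac{\P_\mu(\xi\in-\K)}{\P_\mu(\xi\in\K)}=\frac{\E_0^\K e^{-\mu^\top X}}{\E_0^\K e^{\mu^\top X}}\le\exp\big(-m\|\mu\|_1+C\|\mu\|^2\big)\to0 .
\]
So $\P_\mu$ is within $o(1)$ of $\P^\K_\mu$, which completes the proof.
\end{proof}

\subsection{Proofs of Results in Section \ref{sec:gen}}\label{sec:pfgen}

\subsubsection{Proof of Theorem \ref{thm:high}}
We prove \eqref{eq:stein} by switching on the interaction gradually. The idea of controlling this flow with the inequality of \cite{DSS} is due to Bauerschmidt and Dagallier \cite{BD}.

Let $\hat J=J+BI\succeq0$. For $t\in[0,1]$ and $z\in\mathbb R^n$, let $Z_t(z)$ and $\langle\cdot\rangle$ be the partition function and the expectation for interaction $t\hat J$ and field $z$. Regard $v$, $b$, the covariance matrix $S$ and the third cumulants $\kappa_{ijk}=\partial_kS_{ij}$ as functions of $(t,z)$. Derivatives of these quantities are taken in $z$. By Lemma \ref{lem:corr}, $0\le S\le\Sigma$ everywhere. Define
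\[
\cL=\partial_t-\frac12\sum_{k,l}\hat J_{kl}\partial_k\partial_l-\sum_{k,l}\langle X_k\rangle\hat J_{kl}\partial_l .
\]
For any function $H$ of the spins, $Z_t\langle H\rangle$ solves the heat equation with diffusion matrix $\hat J$. Hence $\cL\langle H\rangle=0$. Direct differentiation gives
\begin{equation}\label{eq:rules}
\cL\partial_iw=\partial_i\cL w+\sum_l(S\hat J)_{il}\partial_lw,\qquad\cL(uw)=u\cL w+w\cL u-\nabla u^\top\hat J\nabla w .
\end{equation}

We need a comparison principle for vector valued functions that are bounded together with their derivatives. Let $N\ge0$ be a constant matrix, and let $p,r\ge0$ satisfy $\cL p=\cL r=0$. Then
\begin{equation}\label{eq:comp}
|w_0|\le p_0\ \text{ and }\ |\cL w|\le N|w|+r\quad\Longrightarrow\quad|w_t|\le e^{N}(p_t+r_t)\quad(0\le t\le1).
\end{equation}
To see this, define $P_{u,t}w(z)=\E[(Z_uw)(z+G)]/Z_t(z)$, where $G$ is a centered Gaussian vector with covariance $(t-u)\hat J$. These are Markov operators, and $\partial_uP_{u,t}w_u=P_{u,t}\cL w_u$. So $\omega(u)=P_{u,t}|w_u|$ satisfies $\omega(u)\le p_t+r_t+\int_0^uN\omega$, and Gr\"onwall's inequality applies.

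By \eqref{eq:rules}, $\cL v=S\hat Jv$, $\cL S=S\hat JS$, and
\[
\cL\kappa_{ijk}=\sum_l\big[(S\hat J)_{il}\kappa_{ljk}+(S\hat J)_{jl}\kappa_{ilk}+(S\hat J)_{kl}\kappa_{ijl}\big].
\]
At $t=0$ the spins are independent, so $|\kappa_{ijk}|\le\one\{i=j=k\}$. Let $M=e^{\Sigma\hat J}$, whose row and column sums are at most $e^{2B^2}$. Then \eqref{eq:comp} gives
\[
\sum_k|\kappa_{ijk}|\le T_{ij}:=\sum_{k,l}M_{il}M_{jl}M_{kl},\qquad\|T\|\le e^{6B^2}.
\]
By \eqref{eq:sandwich} and $S\le\Sigma$, we have $|\partial_lb_j|=|\Cov(X_l,g_j)|\le B\tau b_j$. Thus $w=v-Sb$ satisfies
\[
\cL w_i=(S\hat Jw)_i+\sum_{j,k,l}\kappa_{ijk}\hat J_{kl}\partial_lb_j,\qquad\text{so}\qquad|\cL w|\le\Sigma\hat J|w|+2B^2\tau Tb .
\]
At $t=0$ we have $v_i=S_{ii}\langle\Delta_iF\rangle$, so $|w|\le7\tau b$. Since $\cL b=0$, \eqref{eq:comp} yields $|w|\le\tau M(7I+2B^2T)b$ at $t=1$. At that time also $|S-\Sigma|\le\ve T$ for $z\in[0,\ve]^n$.

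This proves \eqref{eq:stein} with $\cE=\tau M(7I+2B^2T)+\ve T$, whose norm is at most $C(B)\tau$. Since $a^\top\Sigma a\ge\|a\|^2$ for $a\ge0$, Lemma \ref{lem:interp} with $K=\ve^{-2/3}$ finishes the proof. \qed

\subsubsection{Proof of Theorem \ref{thm:cluster}}
\emph{Step 1: cluster swapping.} Let $X,X'$ be independent with law $\P_z$. For every function $H$,
\begin{equation}\label{eq:swap}
\Cov_z(X_i,H)=2\,\sE\big[H(X)-H(X^{\D_i})\big].
\end{equation}
This follows from the symmetry in \cite{CMR}, which we recall. Fix $U\ni i$ and put $J_{kU}=\sum_{l\in U}J_{kl}$. Consider the probability that $(X,X')=(x,x')$ and $\D_i=U$. The interaction of a vertex $k\notin U$ with $U$, together with the requirement that $k$ does not join the cluster, contributes the factor
\[
\exp\big(J_{kU}(x_k-x_k')-4J_{kU}\one\{x_k=1,x'_k=-1\}\big)=\exp\big(-2J_{kU}\one\{x_k\ne x'_k\}\big).
\]
The same factor arises when $x$ and $x'$ are exchanged on $U$, and $U$ is instead the cluster of $i$ in $\{X=-1,X'=1\}$. All other factors are unchanged by the exchange. Hence
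\[
\sE[H(X);X_i=-1,X_i'=1]=\sE[H(X^{\D_i});i\in\D].
\]
Inserting this in $\Cov_z(X_i,H)=\sE[(X_i-X_i')H(X)]$ gives \eqref{eq:swap}. In particular,
\begin{equation}\label{eq:conn}
\Cov_z(X_i,X_j)=4\,\sP(j\in\D_i).
\end{equation}

\emph{Step 2: domination.} Let $N_{ij}$ be the mean of $|\D_i|^2\one\{j\in\D_i\}$ under the law in $(\mathrm D_B)$. The matrix $N$ is symmetric, with row sums at most $B$. Clusters increase with $X$ and decrease with $X'$. So \eqref{eq:conn} gives $\Cov_z(X)\le4N$ for $h\le z\le h+\one/B$. Assume $2\tau\le1/B$. Then
\begin{equation}\label{eq:resp}
\E_{h+2\tau\one}X_k-\E_hX_k\le8B\tau .
\end{equation}
Fix an admissible $F$ and $z\in h+[0,\ve]^n$. Let $\sP^j$ be the law with $X\sim\P^j_z$ and $X'\sim\P_z$, and let $\sP^{\circ}$ be the law with $X,X'\sim\P_h$. Since $\P^j_z\preceq\P_{h+2\tau\one}$, under both laws the clusters are dominated by those in $(\mathrm D_B)$. Apply \eqref{eq:swap} to $F$ and to $g_j$, and use \eqref{eq:flip1} and \eqref{eq:flip2}. This gives
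\begin{align}
\Big|v_i-4\sum_jb_j\sP^j(j\in\D_i)\Big|&\le12\tau(Nb)_i,\label{eq:v}\\
-\Cov_z(X_k,g_j)&\le140\tau\big(Bb_j+(Nb)_k\big).\label{eq:g}
\end{align}

\emph{Step 3: removing the tilt.} Couple the first replicas under $\sP^j$ and $\sP^\circ$ so that both lie below one sample of $\P_{h+2\tau\one}$. Couple the second replicas monotonically, and use the same open edges, independent of the spins. Let $d_{jk}$ be the probability that the two pairs differ at $k$. The mean of $X_k$ under $\P^j_z$ is $\E_zX_k+\Cov_z(X_k,g_j)/b_j$. So \eqref{eq:resp} and \eqref{eq:g} give
\[
b_jd_{jk}\le C\tau\big(b_j+(Nb)_k\big).
\]
Fix an integer $\ell\ge1$, and suppose that $j\in\D_i$ holds in exactly one of the two pairs. Either that cluster has more than $\ell$ vertices, or there is an open self-avoiding path from $i$ to $j$, of length less than $\ell$, through a vertex where the pairs differ. With $W=\sum_{r=0}^{\ell-1}(4J)^r$, we obtain
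\[
|\sP^j(j\in\D_i)-\sP^\circ(j\in\D_i)|\le2\ell^{-2}N_{ij}+\sum_kW_{ik}W_{kj}d_{jk}.
\]
Multiply by $4b_j$, sum over $j$, and use \eqref{eq:conn} and \eqref{eq:v}. This proves \eqref{eq:stein} with
\[
\cE=(12\tau+8\ell^{-2})N+C_{B,\ell}\,\tau(W^2+WN).
\]
For fixed $K$ and $\ell$ we have $\|\cE\|\le8B\ell^{-2}+o(1)$. Also $a^\top\Sigma a\ge\sech^2(2B)\|a\|^2$ for $a\ge0$, since $\Sigma\ge0$ and each spin has conditional variance at least $\sech^2(2B)$. Given $\delta$, choose $\ell$ large and apply Lemma \ref{lem:interp}. Let $n\to\infty$ and then $K\to\infty$. \qed

\subsubsection{Proof of Theorem \ref{thm:lattice}}
For $\beta\ne\beta_c$, the truncated two-point function of the infinite volume plus state decays exponentially. This is due to \cite{ABF} for $\beta<\beta_c$ and to \cite[Theorem 1.1]{DGR} for $\beta>\beta_c$ and $d\ge3$; the classical case $d=2$ is recalled in \cite{DGR}. By the GHS and Griffiths inequalities it follows that, uniformly in $\Lambda$ and in $z\ge h$,
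\begin{equation}\label{eq:decay}
0\le\Cov_z(X_i,X_j)\le Ce^{-c\|i-j\|}.
\end{equation}

(a) We verify $(\mathrm D_B)$ by a standard multiscale argument. Let $X\sim\P_{h+\ve_0\one}$ and $X'\sim\P_h$. Let $E_r(x)$ be the event that an open path in $\D$ crosses from $x+[-r,r]^d$ to the boundary of $x+[-2r,2r]^d$, and let $p_r=\sup_{x\in\mathbb Z^d}\sP(E_r(x))$.

A crossing at scale $10r$ implies $E_r(y)\cap E_r(y')$ for one of a bounded number of pairs with $\|y-y'\|_\infty\ge10r$. These two events use disjoint sets of edges. Given the edges, they are increasing in the associated variables $(X,-X')$. Lemma \ref{lem:corr}(e) and \eqref{eq:decay} give
\[
p_{10r}\le Cp_r^2+Ce^{-cr},
\]
with constants independent of $\ve_0$ and $\Lambda$. For $\ve_0=0$, \eqref{eq:conn} gives $p_r\le Cr^{2d}e^{-cr}$. By a monotone coupling and \eqref{eq:decay}, a positive $\ve_0$ increases $p_r$ by at most $Cr^d\ve_0$.

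Choose $r_0$ large and then $\ve_0$ small, so that $p_{r_0}\le r_0^{-4d}$. By induction, $p_r\le r^{-4d}$ for all $r=10^kr_0$. Hence $\sP(|\D_i|>u)\le Cu^{-4}$. So $(\mathrm D_B)$ holds for large $B$, and Theorem \ref{thm:cluster} applies.

(b) Write $\ell=\ell_n$, and extend vectors by zero outside $\Lambda$. Let $e$ be a coordinate vector, let $U$ be an interval of $\ell$ sites in direction $e$, and let $U^+$ be the concentric interval of $3\ell$ sites. Each maximal interval of an $\ell$-thick set contributes at most two jumps, and it has at least $\ell$ sites in $U^+$ if it contributes a jump in $U$. So every $a\in\Xi_n$, and by convexity every $a\in\conv\Xi_n$, satisfies
\[
\sum_{i\in U}|a_{i+e}-a_i|\le\frac2\ell\sum_{i\in U^+}a_i .
\]
Square this, apply Cauchy--Schwarz, and sum over a partition of $\mathbb Z^d$ into such intervals. We get $\|a_{\cdot+e}-a\|^2\le36\|a\|^2/\ell$. Now write
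\[
a^\top\Sigma a=\sum_i\chi_ia_i^2-\frac12\sum_{i,j}\Sigma_{ij}(a_i-a_j)^2,\qquad\chi_i=\sum_j\Sigma_{ij}.
\]
By \eqref{eq:decay}, the double sum is $O(\|a\|^2/\ell)$. If $i$ is within distance $r$ of $\Lambda^c$, then $a$ vanishes at one of the points $i\pm re$. Such sites therefore contribute $O(r^2\|a\|^2/\ell)$ to $\|a\|^2$. At all other sites $\chi_i\to\chi$ uniformly as $r\to\infty$, by \eqref{eq:decay} and the monotone convergence of finite volume correlations. Thus $a^\top\Sigma a=(\chi+o(1))\|a\|^2$, and Theorem \ref{thm:cluster} applies with $\Gamma=\chi I$. \qed

\subsection{General Technical Lemmas}\label{sec:lemmas}

\begin{lemma}[Correlation inequalities]\label{lem:corr}
The model \eqref{eq:model} has the following properties.
\begin{enumerate}
\item[(a)] \textup{(FKG \cite{FV})} Increasing functions are nonnegatively correlated, and $\P_z\preceq\P_{z'}$ for $z\le z'$.
\item[(b)] \textup{(Griffiths \cite{FV})} For $z\ge0$, the moments $\E_z\prod_{i\in U}X_i$ are nondecreasing in $J$ and in $z$.
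\item[(c)] \textup{(GHS \cite{Leb})} If $0\le z\le z'$, then $\Cov_{z'}(X)\le\Cov_z(X)$.
\item[(d)] \textup{(\cite[Corollary 1.3]{DSS})} For all $z\in\mathbb R^n$, $\Cov_z(X)\le\Cov_0(X)$.
\item[(e)] \textup{(\cite{New})} Let $(\sigma_k)$ be any associated $\pm1$ variables, and let $E,E'$ be increasing events depending on the coordinates in $U,U'$ respectively. Then $\Cov(\one_E,\one_{E'})\le\frac14\sum_{k\in U,\,l\in U'}\Cov(\sigma_k,\sigma_l)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{BL,BGL}]\label{lem:BL}
Suppose that $\xi$ has density $e^{-W}$ on a convex body, where $\nabla^2W\succeq M^{-1}$ for a fixed matrix $M\succ0$. Then for smooth $H$,
\[
\Var H(\xi)\le\E[\nabla H^\top M\nabla H],\qquad\log\E e^{H(\xi)}\le\E H(\xi)+\tfrac12\sup\nabla H^\top M\nabla H .
\]
\end{lemma}

Bounds of the following type also appear in \cite{MMY,DM}.

\begin{lemma}\label{lem:conc}
Let $\|J\|\le2$ and $y=JX+z$. For $u\in\mathbb R^n$ and $t>0$,
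\[
\P_z\big(|u^\top(X-\tanh y)|>t\big)\le2\exp\big(-t^2/(12\|u\|^2)\big).
\]
\end{lemma}

\begin{proof}
Obtain $X'$ by resampling a uniformly chosen spin from its conditional law. The pair $(X,X')$ is exchangeable, and the antisymmetric function $G=n\,u^\top(X-X')$ has conditional mean $H(X)=u^\top(X-\tanh y)$. Flipping spin $i$ changes $H$ by at most $2|u_i|+2(J|u|)_i$. Hence
\[
\tfrac12\E\big[|(H(X)-H(X'))G|\bigm|X\big]\le6\|u\|^2 .
\]
By \cite[Theorem 1.5]{Cha}, an upper bound $D$ on the left side implies $\P_z(|H|>t)\le2e^{-t^2/(2D)}$.
\end{proof}

\end{document}
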